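# Synchronization in interdependent networks at strong coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Kuramoto oscillators on a one-dimensional (1D) ring, with coupling $J_{\rm I}$, joined node by node with strength $J$ to a Watts-Strogatz (WS) network with coupling $J_{\rm II}$ and rewiring probability $p$. The renormalization-group (RG) argument of Um, Minnhagen, and Kim implies that, for large $J$ and $J_{\rm I}$, the $J_{\rm II}$ needed for synchrony in a large system is exponentially small in $J_{\rm I}^2$. We show that it obeys a power law instead, treating the quenched sparse network and the full nonlinear equations. For $(\ln J_{\rm I})^4\le J\le J_{\rm I}$ and sizes $N\gg J_{\rm I}^{2/3}$, we prove that the order parameters converge to a function of $\kappa=2pJ_{\rm II}(10J_{\rm I})^{1/3}$ and a rescaled time. This function decays to zero when $\kappa$ is below a constant, and behaves as $1-1/(8\kappa^{3/2})$ at large $\kappa$. The coupling needed to keep the system synchronized forever is $J_{\rm I}^{-1/3+o(1)}$ for all such sizes polynomial in $J_{\rm I}$. The lower bound $cJ_{\rm I}^{-1/3}$ also holds in the thermodynamic limit.

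> A stiff ring of oscillators cannot synchronize by itself, but it can help a small-world network to do so by averaging the frequencies of many oscillators. The size of this help has been estimated from the length of the frequency-locked clusters of the ring. A locked cluster can, however, be twisted through many turns, and it then contributes almost nothing to the order parameter. The relevant length is the much shorter distance over which the phases stay aligned. We determine the resulting strong-coupling law without a mean-field approximation.

## I. INTRODUCTION

Whether Kuramoto oscillators [1] with random frequencies synchronize depends on the network that connects them. A chain of $N$ oscillators locks only at a coupling of order $\sqrt N$ [2]. Before it slips, its phases roughen like an elastic line under a quenched random force [3,4]. The WS network [5], in contrast, shows a mean-field (MF) transition at finite coupling [6].

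Um, Minnhagen, and Kim [7] asked what happens when the two networks are made interdependent. For strong ring coupling they combined a MF approximation with the real-space RG of Ref. [8]. For large $J$ and $J_{\rm I}$ they obtained the onset $J_c^{\rm II}\sim\sqrt{N_c/N}$, where $N_c$ is the number of fragments left after removing the ring oscillators with $|\omega|>J_{\rm I}$. Later studies of interdependent oscillators have used Laplacian spectra or MF closures [9]. The chain with an added all-to-all coupling has also been studied [10], and rigorous transition points are known for dense graphs, including dense small worlds [11]. To our knowledge, none of these works determines the strong-coupling phase boundary of the model of Ref. [7].

Here we determine its exponent. Two physical ideas are borrowed. One is the length of Larkin and of Imry and Ma [12], beyond which a random force destroys the coherence of an elastic medium. The other is that weak random links can act as a mean field [13]. We prove the corresponding reduction for the two-network dynamics and analyze the reduced equation at small and large coupling. We then give two further arguments that control the original system for infinite time.

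## II. MODEL

The phases $\phi_j$ on the ring (network I) and $\theta_j$ on the WS network (network II) obey [7]

$$
\begin{aligned}
\dot\phi_j&=\omega_j+J\sin(\theta_j-\phi_j)+J_{\rm I}\sum_{r=\pm1,\pm2}\sin(\phi_{j+r}-\phi_j),\\
\dot\theta_j&=\nu_j+J\sin(\phi_j-\theta_j)+F_j,\qquad F_j\equiv J_{\rm II}\sum_l a_{jl}\sin(\theta_l-\theta_j).
\end{aligned}\tag{1}
$$

Here $j$ is taken modulo $N$, and the $\omega_j,\nu_j$ are independent standard Gaussians. Phases are treated as real numbers and start from the synchronized state $\phi=\theta=0$. The order parameters are

$$
\Delta_{\rm I}(t)=\Big|\frac1N\sum_je^{i\phi_j}\Big|,\qquad \Delta_{\rm II}(t)=\Big|\frac1N\sum_je^{i\theta_j}\Big| .
$$

To build the adjacency matrix $a_{jl}$, each link $(j,j+r)$, $r=1,2$, is independently replaced with probability $p\in(0,1]$ by $(j,l)$, with $l$ uniform. The degrees $k_j$ have mean four and satisfy $\Pr(k_j\ge4+n)\le2^n/n!$. The original rule [5] forbids loops and double links. This multiplies the probability of an allowed rewiring history with degrees below $N/2$ by a bounded factor. Our conclusions hold with probability tending to one, so they apply to that rule too.

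A rough estimate motivates the scales. A segment of $n$ sites has a mean frequency of order $n^{-1/2}$, while bending it by one radian takes a torque $J_{\rm I}/n^2$ per site. The two balance at $n\sim J_{\rm I}^{2/3}$. We therefore define

$$
t_0=(10J_{\rm I})^{1/3},\qquad \ell=t_0^2/2,\qquad \kappa=2pJ_{\rm II}t_0 .\tag{2}
$$

Limits of Eq. (1) are taken at fixed $p$, along any sequence with

$$
J_{\rm I}\to\infty,\qquad (\ln J_{\rm I})^4\le J\le J_{\rm I},\qquad N/\ell\to\infty .\tag{3}
$$

Unless an upper bound on $N$ is stated, this includes taking $N\to\infty$ first. In derivations we abbreviate $D=J_{\rm I}$, $K=J_{\rm II}$, and $\lambda=\ln J_{\rm I}$. The positive constants $c,C$ may depend on $p$ and change from line to line.

## III. ANALYTIC RESULTS

### A. Phase differences for $J_{\rm I}\gg1$

We first control the nonlinearity of the ring and of the internetwork links. In this subsection, $\omega_j$ and $\nu_j+F_j$ are replaced by arbitrary time-dependent torques of modulus at most $\lambda$. We also suppose that

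$$
\Lambda\equiv\min(N,\sqrt{Dt})\le D/\lambda^5 .\tag{4}
$$

Let $\psi=\theta-\phi$, let $\nabla$ and $\nabla^2$ be the first and second differences along the ring, and put $(L\phi)_j=\sum_{r=\pm1,\pm2}(\phi_j-\phi_{j+r})$. With $q(z)=\sin z-z$, the ring coupling is $-DL\phi+\mathcal N$, where

$$
\mathcal N_j=D\sum_{r=1,2}\big[q(\phi_{j+r}-\phi_j)-q(\phi_j-\phi_{j-r})\big],\qquad
\|\mathcal N\|_\infty\le CD\|\nabla\phi\|_\infty^2\|\nabla^2\phi\|_\infty .\tag{5}
$$

The random-walk kernel $P_t=e^{-DLt}$ satisfies the standard bounds [14]

$$
\|\nabla P_t\|_1\le C(1+Dt)^{-1/2},\qquad \|\nabla^2P_t\|_1+\|LP_t\|_1\le C(1+Dt)^{-1}.\tag{6}
$$

Regard the torques, $\mathcal N$, and $\pm Jq(\psi)$ as forcing terms. The remaining linear system generates a walk that changes network at rate $J$ and moves with kernel $P$ while in network I. Let $\gamma(t)$ be the $\|\cdot\|_1$ distance between the laws of two such walks started at the same site in different networks.

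Let the two walks share their network label after the first switch, which occurs at an exponential time $s$ of rate $2J$. For $t>s$, their occupation times of network I are $T+s$ and $T$. Given these times, their positions have laws $P_{T+s}$ and $P_T$. The label, written as $\pm1$, has correlation $e^{-2J|t-t'|}$, so Chebyshev's inequality gives $\Pr(T<t/4)\le4/(Jt)$. By Eq. (6),

$$
\gamma(t)\le2\Pr(s>t)+2\Pr(T<t/4)+C\,\mathbb E s/t\le C/(Jt).
$$

Since also $\gamma\le2$, we obtain

$$
\int_0^t\gamma(s)\,ds\le C\lambda/J,\qquad \int_0^t\|\nabla^2P_s\|_1\,ds\le C\lambda/D \tag{7}
$$

for $t\le D^2$. Larger $t$ is allowed by Eq. (4) only if $N\le D$. Both walks then have spectral gap at least $c/D$, so later times contribute negligibly and Eq. (7) still holds.

Suppose that $|\mathcal N|$ and $J|q(\psi)|$ have been at most $\lambda$ up to time $t$. The total forcing is then at most $3\lambda$, and Eq. (7) gives $|\psi|\le C\lambda^2/J$. The ring alone is thus driven by a force of at most $C\lambda^2$. Equations (5)–(7), together with $\|\nabla\phi\|_\infty\le N\|\nabla^2\phi\|_\infty$, give

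$$
\|\psi\|_\infty\le\frac{C\lambda^2}{J},\quad
\|\nabla^2\phi\|_\infty\le\frac{C\lambda^3}{D},\quad
\|\nabla\phi\|_\infty\le\frac{C\lambda^3\Lambda}{D},\quad
\|\mathcal N\|_\infty\le C\lambda^3\|\nabla\phi\|_\infty^2 .\tag{8}
$$

These bounds imply $|\mathcal N|\le C/\lambda$ and $J|q(\psi)|\le C/\lambda^2$, which improves on the supposition. By continuity, Eq. (8) holds whenever Eq. (4) does.

### B. Scaling limit for $J_{\rm II}\sim J_{\rm I}^{-1/3}$

Let $\kappa$ converge to a finite limit, again denoted $\kappa$, and let $\tau=t/t_0$ be bounded. We show that Eq. (1) reduces to

$$
\partial_\tau u=\partial_x^2u+\xi(x)-\kappa R(\tau)\sin u,\qquad R(\tau)=\mathbb E\cos u(\tau,x),\qquad u(0,x)=0,\tag{9}
$$

where $\xi$ is unit white noise on the line. Put $\rho_\tau(x)=(4\pi\tau)^{-1/2}e^{-x^2/4\tau}$ and $g_\tau=\int_0^\tau\rho_\sigma\,d\sigma$. Equation (9) then means

$$
u(\tau)=g_\tau*\xi+w(\tau),\qquad w(\tau)=-\kappa\int_0^\tau R(\sigma)\,\rho_{\tau-\sigma}*\sin u(\sigma)\,d\sigma .\tag{10}
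$$

Picard iteration for the bounded function $w$ gives a unique continuous solution. It commutes with translations of $\xi$ and is odd in $\xi$. Hence $u$ is stationary and ergodic in $x$, and $\mathbb Ee^{iu}=R$.

*Removal of rare large torques.* Take $F_j(t)$ from the true trajectory, and clip $\omega_j$ and $\nu_j+F_j(t)$ to $[-\lambda,\lambda]$. Since $|F_j|\le Kk_j$, with probability $1-o(1)$ the clipping changes nothing within distance $D^2$ of a given site. In that window the true and clipped solutions differ by at most $CDt$. The coupling terms have range two and Lipschitz constant $CD$. Iterating inward therefore bounds the difference at the center by $(CDt)^n/n!$, with $n=\lfloor D^2/2\rfloor$. This tends to zero.

For the clipped solution we add the two equations of motion. With $\eta=\omega+\nu$ and the clipping understood,

$$
2\dot\phi=-DL\phi+\eta+F+\mathcal N-\dot\psi .\tag{11}
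$$

We solve this with the kernel $Q_t=P_{t/2}$. By Eq. (8), $\mathcal N$ contributes at most $C\lambda^9t^2/D\to0$. After an integration by parts in time, $\dot\psi$ contributes at most $C\lambda\sup|\psi|\le C/\lambda$. Undoing the clipping in $\eta+F$ costs $o(1)$ in expectation, by the tails of $\omega$, $\nu$, and $k$. The true solution therefore satisfies

$$
\theta_j(t)=\phi_j(t)+o(1)=\frac12\int_0^t\big[Q_{t-s}(\eta+F(s))\big]_j\,ds+o(1).\tag{12}
$$

In this subsection, $o(1)$ denotes an error whose modulus, truncated at two and averaged over sites and disorder, tends to zero.

*The same equation for $u$.* Realize the frequencies as $\eta_j=\sqrt{2\ell}\int_{j/\ell}^{(j+1)/\ell}\xi$ for $0\le j<N$, and set $u_j(t)=u(t/t_0,j/\ell)$. The field $u$ is independent of the graph. The mismatch where the ring closes affects a vanishing fraction of sites, because $N\gg\ell$.

The kernel $Q_{\sigma t_0}$ has variance $5D\sigma t_0=2\sigma\ell^2$. By the local central limit theorem [14], $\ell Q_{\sigma t_0}(\lfloor\ell x\rfloor)\to\rho_\sigma(x)$ in $L^1$ and $L^2$. For bounded $\sigma$, its $L^2$ norm is at most $C\sigma^{-1/4}$. Since $t_0\sqrt{2\ell}/2=\ell$, the $\eta$ term in Eq. (12) equals $(g_\tau*\xi)(j/\ell)+o(1)$.

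Let $F^u$ be $F$ evaluated at $\theta=u$. Given $\xi$,

$$
[QF^u]_j=K\sum_{\text{links }(a,b)}(Q_{ja}-Q_{jb})\sin(u_b-u_a)
$$

is a sum of independent terms, with variance at most $8K^2\|Q\|_2^2$. Its fluctuation integrates over time to $o(1)$, since $Kt_0$ is bounded. The conditional mean of $F_j^u$ is

$$
(1-p)K\sum_{r=\pm1,\pm2}\sin(u_{j+r}-u_j)+\frac{4pK}{N}\sum_l\sin(u_l-u_j).
$$

By continuity and ergodicity, this is $-4pKR\sin u_j+o(K)$. As $2pKt_0\to\kappa$, Eq. (10) shows that $u_j$ satisfies Eq. (12) with $F^u$ in place of $F$.

*Comparison.* Let $\epsilon_j=\min(|\theta_j-u_j|,2)$ and $\bar\epsilon=N^{-1}\sum_j\mathbb E\epsilon_j$. We have $|F_j-F_j^u|\le K\sum_la_{jl}(\epsilon_j+\epsilon_l)$, and $Q$ is doubly stochastic. For every $k_0$, therefore,

$$
\bar\epsilon(t)\le o(1)+K\int_0^t\big\{k_0\bar\epsilon(s)+2\,\mathbb E[k;\,k>k_0]\big\}\,ds .
$$

Gronwall's inequality gives $\limsup\bar\epsilon\le Ce^{Ck_0}\,\mathbb E[k;\,k>k_0]$, with $C$ depending also on $\kappa$ and $\tau$. The degree tail is factorial, so this vanishes as $k_0\to\infty$. We have proved the following.

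**Result 1.** *In the limit (3), with $\kappa$ convergent and $\tau$ fixed, both $\Delta_{\rm I}(\tau t_0)$ and $\Delta_{\rm II}(\tau t_0)$ converge in probability to $|R(\tau)|$, where $R$ is defined by Eq. (9).*

The mean field becomes exact although the mean degree is four, because a coherent segment of the ring collects of order $\ell$ random links.

### C. Loss of synchrony for small $\kappa$

We next show that $R$ decays when $\kappa$ is below a constant. This is a form of Landau damping, known for the globally coupled model [15]. As in that case, we close a Volterra inequality by a continuity argument. Here the kernel involves the whole random field, and we estimate it by Gaussian integration by parts.

Suppose that $\kappa|R(\sigma)|\le(1+\sigma)^{-4}$ on $[0,\tau]$. For $f\in L^2$ with $|f|\le1$, let $\partial_f$ be the derivative under the shift $\xi\to\xi+\varepsilon f$, with the deterministic function $R$ held fixed. Then $|\partial_f(g_\sigma*\xi)|\le\sigma$.

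The derivative $\partial_f^k\sin u$ is $\cos u\,\partial_f^ku$ plus bounded multiples of products of lower derivatives of total order $k$. Induction on $k$ and Gronwall's inequality in Eq. (10) give $|\partial_f^ku|\le C_k(1+\sigma)^k$, and hence

$$
|\partial_f^kw(\sigma,x)|\le C_k\int_0^\sigma(1+s)^{k-4}ds\le
\begin{cases}C,&1\le k\le2,\\ C(1+\sigma)^{k/2},&1\le k\le6 .\end{cases}\tag{13}
$$

Define $Y_\sigma=(g_\tau*\xi)(0)+(\rho_{\tau-\sigma}*w(\sigma))(0)$. Then $Y_0$ is Gaussian with variance proportional to $\tau^{3/2}$, and $Y_\tau=u(\tau,0)$. Differentiating $\mathbb Ee^{iY_\sigma}$ in $\sigma$ yields

$$
\begin{aligned}
|R(\tau)|&\le e^{-c\tau^{3/2}}+\kappa\int_0^\tau|R(\sigma)|\,M(\tau,\sigma)\,d\sigma,\\
M(\tau,\sigma)&\equiv\int dy\,\rho_{\tau-\sigma}(y)\max_\pm\big|\mathbb Ee^{i[Y_\sigma\pm u(\sigma,y)]}\big| .
\end{aligned}\tag{14}
$$

The phase in $M$ has the form $\int\chi\xi+W$, where $\chi(x)=g_\tau(x)\pm g_\sigma(x-y)$ and $W$ obeys the bounds (13). If $|\partial_f^kW|\le Cb^k$ for $1\le k\le n$, then $n$ integrations by parts in the Gaussian coordinate along $f$ give

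$$
\big|\mathbb Ee^{i\int\chi\xi+iW}\big|\le C_n\left(\frac{b+\|f\|_2}{|\int f\chi|}\right)^n .\tag{15}
$$

Choose $f=\operatorname{sgn}\chi$ on $|x|\le\sqrt\tau$ and $f=0$ elsewhere, so that $\|f\|_2\le C\tau^{1/4}$. Write $r=\tau-\sigma$. Since $g_\sigma$ is even and decreasing in $|x|$,

$$
\int f\chi\ge\int_{|x|\le\sqrt\tau}(g_\tau-g_\sigma)\ge cr .\tag{16}
$$

When $\sigma\ge\tau/2$ and $|y|\le\sqrt\tau/4$, testing $\chi$ against $\operatorname{sgn}x$ gives a second bound:

$$
\int f\chi\ge\int_{-|y|}^{|y|}g_\sigma-\int_{\sqrt\tau-|y|}^{\sqrt\tau+|y|}g_\sigma
\ge2|y|\Big[g_\sigma\big(\tfrac14\sqrt\tau\big)-g_\sigma\big(\tfrac34\sqrt\tau\big)\Big]\ge c|y|\sqrt\tau .\tag{17}
$$

This bound expresses the growing twist of the ring. For $\tau\ge4$ we now distinguish three ranges.

* For $\sigma\le\tau/2$, take $n=6$ and $b=(1+\sigma)^{1/2}$. Equation (16) gives $M\le C[(1+\sigma)^3+\tau^{3/2}]\tau^{-6}$.
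* For $\sqrt\tau\le r\le\tau/2$, take $n=2$ and $b=1$. Equation (16) gives $M\le C\sqrt\tau/r^2$.
* For $r\le\sqrt\tau$, take $n=2$ and $b=1$ with Eq. (17), and use Chebyshev's inequality for $|y|>\sqrt\tau/4$. This gives
$$
M\le \frac{32r}{\tau}+\int\rho_r(y)\min\Big(1,\frac{C}{\sqrt\tau\,y^2}\Big)dy\le\frac{32r}{\tau}+\frac{C}{r^{1/2}\tau^{1/4}} .
$$

The integral of $M$ over the last two ranges is bounded uniformly in $\tau$. Adding the first range, and using $M\le1$ for $\tau\le4$, we find

$$
\int_0^\tau(1+\sigma)^{-4}M(\tau,\sigma)\,d\sigma\le C_1(1+\tau)^{-4}.
$$

Choose $C_0$ with $e^{-c\tau^{3/2}}\le C_0(1+\tau)^{-4}$, and let $\kappa\le\kappa_0\equiv1/[3\max(C_0,C_1)]$. If $|R(\sigma)|\le3C_0(1+\sigma)^{-4}$ on $[0,\tau]$, our supposition holds, and Eq. (14) improves the constant to $2C_0$. By continuity, the bound never fails.

**Result 2.** *There are absolute constants $\kappa_0>0$ and $C$ such that $|R(\tau)|\le C(1+\tau)^{-4}$ for all $\tau\ge0$ and $0\le\kappa\le\kappa_0$.*

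### D. Order parameter for large $\kappa$

Let $\kappa\ge2$, and let $V$ be the stationary Gaussian solution of $-V''+\kappa V=\xi$. Then $z=u-V$ satisfies

$$
\partial_\tau z=\partial_x^2z+\kappa V-\kappa R\sin(V+z),\qquad z(0)=-V .
$$

Fix $T>0$ and $0<a\le1/10$, and put $\beta(\tau,x)=ae^{4\kappa(\tau-T)}\cosh(\sqrt\kappa x)$. Consider the event that $|V(x)|\le a+\beta(0,x)$ for all $x$. On this event, and as long as $R\ge1/2$,

$$
R\sin(V+4a+\beta)\ge\tfrac12\sin3a-2\beta\ge a-2\beta .
$$

Since $(\partial_\tau-\partial_x^2)\beta=3\kappa\beta$ and $V\le a+\beta$, the function $4a+\beta$ is a supersolution. Its negative is likewise a subsolution. The comparison principle gives $|u(\tau,0)|\le7a$ for $\tau\le T$.

The law of $\kappa^{3/4}V(x/\sqrt\kappa)$ does not depend on $\kappa$, and its supremum on a unit interval has a Gaussian tail [16]. Summing over intervals, the event fails with probability at most $C(1+\kappa T)e^{-ca^2\kappa^{3/2}}$ when $a^2\kappa^{3/2}\ge1$. Take

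$$
a^2=C\kappa^{-3/2}\ln[\kappa(1+T)],
$$

with $C$ so large that this probability is below $\kappa^{-30}$. Then $1-R\le25a^2+2\kappa^{-30}<1/2$, so the condition $R\ge1/2$ persists up to $T$. Thus $1-R\le Ca^2$. If this choice gives $a>1/10$, that bound is trivial.

For the leading coefficient, fix $T=\tau>0$ and let $\kappa\to\infty$. Off the event we use $|u(\sigma)|\le|g_\sigma*\xi|+\kappa\sigma$, and conclude that $\mathbb E|u|^6=O(a^6)$ up to time $\tau$. Let $U$ solve $\partial_\tau U=\partial_x^2U+\xi-\kappa U$ with $U(0)=0$. Then

$$
u-U=\kappa\int_0^\tau e^{-\kappa(\tau-\sigma)}\rho_{\tau-\sigma}*(u-R\sin u)\,d\sigma
$$

has root mean square $O(a^3)=o(\kappa^{-3/4})$. Moreover,

$$
\mathbb EU^2=\int\frac{dk}{2\pi}\,\frac{\big(1-e^{-(k^2+\kappa)\tau}\big)^2}{(k^2+\kappa)^2}=\frac{1+o(1)}{4\kappa^{3/2}},
$$

and $1-R=\frac12\mathbb Eu^2+O(a^4)$.

**Result 3.** *For all $\kappa\ge2$ and $\tau\ge0$, $1-R(\tau)\le C\kappa^{-3/2}\ln[\kappa(1+\tau)]$. For fixed $\tau>0$ and $\kappa\to\infty$,*

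$$
1-R(\tau)=\frac{1+o(1)}{8\kappa^{3/2}} .\tag{18}
$$

### E. Persistence of synchrony for $\kappa\gtrsim(\ln N)^{2/3}$

Result 1 concerns times of order $t_0$. To reach infinite time we return to Eq. (1), and assume

$$
\ln N\le\min(J,J_{\rm I}^{1/3}),\qquad J_{\rm II}\ge C_*J_{\rm I}^{-1/3}(\ln N)^{2/3},\tag{19}
$$

with $C_*\ge1$. For large $D$, the quantity $K'=\min(K,1)$ obeys the same lower bound as $K$. We combine Nash's method [17] with concentration of measure, as has been done for random-field surfaces [18].

For $X=(\phi,\theta)$, define

$$
\mathcal E(X)=D\,\phi\cdot L\phi+J\|\theta-\phi\|_2^2+K\sum_{\text{links}}(\theta_j-\theta_l)^2 .
$$

Divide the ring into blocks of between $n$ and $2n$ sites, and let $f$ be the block average of $\phi$. The Poincaré inequality on each block gives

$$
\|\phi-f\|_2^2+\|\theta-f\|_2^2\le C\big(J^{-1}+n^2/D\big)\mathcal E(X).\tag{20}
$$

*Spectral gap.* We use the matrix Chernoff bound [19]. It concerns independent positive semidefinite $d\times d$ matrices of norm at most $b$, whose expected sum has least eigenvalue $\mu$. Their sum has least eigenvalue below $\mu/2$ with probability at most $de^{-\mu/8b}$.

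Take $n=\lceil(8/p)\ln N\rceil$. On block-constant functions of zero mean, a rewired link contributes the form $(f_j-f_l)^2\le(2/n)\|f\|_2^2$. The expected total is $4p\|f\|_2^2$. With probability at least $1-1/N$, the total is therefore at least $2p\|f\|_2^2$ for all such $f$. Also $\max_jk_j\le\ln N$ with probability $1-o(1)$. On such a graph, with $\bar f$ the mean of $f$,

$$
2p\|f-\bar f\|_2^2\le\sum_{\text{links}}(f_j-f_l)^2\le\frac{2\mathcal E}{K}+4\ln N\,\|\theta-f\|_2^2\le\frac{C\mathcal E}{K'},
$$

by Eqs. (19) and (20). For every $X$ of zero sum it follows that

$$
\mathcal E(X)\ge cK'\|X\|_2^2 .\tag{21}
$$

*Nash inequality.* If also $\|X\|_1\le2$, then $\|f\|_2^2\le4/n$ for any block size $n$. Choose $n=\lceil C/\|X\|_2^2\rceil$ in Eq. (20). If this exceeds $N$, take a single block and use the zero sum of $X$. In either case,

$$
\mathcal E(X)\ge c\min\big(J\|X\|_2^2,\;D\|X\|_2^6\big).\tag{22}
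$$

*Concentration.* Fix such a graph. Replace the sine in Eq. (1) by the odd $C^1$ function that equals it on $[-\pi/3,\pi/3]$ and has slope $1/2$ outside. Let $\delta_i(t)$ be the deviation of one of the $2N$ phases from their mean in this modified system.

The gradient of $\delta_i(t)$ with respect to the frequencies is $\int_0^tZ(s)\,ds$. Here $Z$ solves the time-reversed linearized equation, starting from the $i$th unit vector minus its mean. That equation is a symmetric diffusion in which every link has at least half its nominal strength. Hence $Z$ has zero sum, $\|Z\|_1\le2$, and $d\|Z\|_2^2/ds\le-\mathcal E(Z)$.

Use Eq. (22) on $[0,s/2]$, where one of its two alternatives holds for at least half the time. Then use Eq. (21) on $[s/2,s]$. This gives

$$
\|Z(s)\|_2^2\le C\big[e^{-cJs}+(Ds)^{-1/2}\big]e^{-cK's}.
$$

Uniformly in $t$, therefore, $\delta_i(t)$ is a Lipschitz function of the frequencies with constant

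$$
\Gamma=C\big(J^{-1}+D^{-1/4}K'^{-3/4}\big).
$$

It is odd in the frequencies, so its mean vanishes. Gaussian concentration [16] yields $\Pr(|\delta_i(t)|>y)\le2e^{-y^2/2\Gamma^2}$.

The velocities also obey the linearized equation. With probability $1-o(1)$, Eq. (21) thus gives $\|\dot\delta(t)\|_2\le2\sqrt Ne^{-cK't}$. Consider the $N^2$ times defined by $e^{-cK't}=m/N^2$, $m=1,\dots,N^2$. Between consecutive times, and after the last, $\delta$ moves by at most $C/(K'N^{3/2})\le C/N$. A union bound with $y=3\Gamma\sqrt{\ln N}$ gives

$$
\sup_{i,\,t\ge0}|\delta_i(t)|\le3\Gamma\sqrt{\ln N}+C/N\le CC_*^{-3/4}+o(1)
$$

with probability $1-o(1)$. When this is below $\pi/6$, the modification of the sine is never used, and the trajectory is that of Eq. (1).

**Result 4.** *For each $\varepsilon\in(0,\pi/6)$ there is a $C_*$ such that, under (3) and (19), the following holds with probability tending to one. All $2N$ phases stay within $\varepsilon$ of their mean for all $t\ge0$ and converge to a phase-locked state. In particular, $\Delta_{\rm I},\Delta_{\rm II}\ge\cos\varepsilon$ at all times.*

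### F. Steady state for $\kappa\ll1$

We finally show that, in a range of sizes, the order lost at small $\kappa$ is also absent in the steady state. Let $N\le D/\lambda^5$ and $\kappa\to0$. With probability $1-o(1)$ all torques are below $\lambda$, so Eq. (8) holds for all $t$.

In the frame rotating at the mean frequency, Eq. (1) is then a gradient flow with a bounded trajectory. Its limit points are locked states. By Eq. (11), they satisfy $DL\phi=\eta-\bar\eta+F+\mathcal N$, where $\bar\eta$ is the mean of $\eta$. For any limit point, write

$$
\phi=\phi^0+\phi^1,\qquad DL\phi^0=\eta-\bar\eta,\qquad DL\phi^1=F+\mathcal N .
$$

We have $L=-B\nabla^2$, where $(Bf)_j=3f_j+f_{j+1}+f_{j-1}$. The inverse of $B$ does not increase $\|\cdot\|_1$ or $\|\cdot\|_\infty$. Partial sums of $\eta-\bar\eta$ are $O(\sqrt N)$ in probability, so $\|\nabla\phi^0\|_\infty=O(\sqrt N/D)$. For the second part,

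$$
\|\nabla\phi^1\|_\infty\le\|\nabla^2\phi^1\|_1\le(4KN+\|\mathcal N\|_1)/D .
$$

Equation (8) gives $\|\mathcal N\|_1/D\le C\lambda^{-4}\|\nabla\phi\|_\infty$. Absorbing this term, we get $\|\nabla\phi\|_\infty=O(D^{-1/3})$, and then $\|\mathcal N\|_\infty=O(\lambda^3D^{-2/3})$. Since $Kt_0\to0$ and $Dt_0=2\ell^2/5$,

$$
N^{-1}\|\nabla^2\phi^1\|_1=o(\ell^{-2}),\tag{23}
$$

uniformly over the limit points.

Fix a large $A$. Let $h$ and $d$ be independent, each being the difference of two independent uniform integers in $[1,A\ell]$. Write $\nabla_h\phi_j=\phi_{j+h}-\phi_j$. For any complex sequence $z_j$, averaging over windows and applying the Cauchy-Schwarz inequality gives $|\langle z_j\rangle_j|^2\le\langle z_{j+h}z_j^*\rangle_{j,h}$. This is van der Corput's differencing. Using it twice,

$$
\Delta_{\rm I}^4\le\langle\cos\nabla_h\nabla_d\phi_j\rangle_{j,h,d}\le S+(A\ell)^2N^{-1}\|\nabla^2\phi^1\|_1,\tag{24}
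$$

where $S=\langle\cos\nabla_h\nabla_d\phi^0_j\rangle_{j,h,d}$. The same inequality applied to $\phi^0$ shows that $S\ge0$.

The Gaussian variable $\nabla_h\nabla_d\phi^0_j$ is, up to sign, a sum of $\nabla^2\phi^0=-B^{-1}(\eta-\bar\eta)/D$ with trapezoidal weights of height $m=\min(|h|,|d|)$. The weights have squared norm at least $2m^3/3$ and occupy $o(N)$ sites, and $B\le5$. The variance is therefore at least $cm^3/D^2=c'(m/\ell)^3$. Averaging over $h$ and $d$ gives $\mathbb ES\le C/A$.

We insert Eq. (23) into Eq. (24) and let $A\to\infty$. The conclusion extends to network II because $\|\psi\|_\infty\to0$.

**Result 5.** *In the limit (3), if $N\le J_{\rm I}/(\ln J_{\rm I})^5$ and $J_{\rm II}J_{\rm I}^{1/3}\to0$, then $\limsup_{t\to\infty}\Delta_{\rm I}(t)$ and $\limsup_{t\to\infty}\Delta_{\rm II}(t)$ tend to zero in probability.*

## IV. PHASE BOUNDARY

Fix a level $\Delta_0\in(0,1)$. Let $J_c^{\rm II}$ be the infimum of the couplings at which, with probability at least $1/2$, $\Delta_{\rm II}(t)\ge\Delta_0$ for all $t$.

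Along any sequence with $\kappa\le\kappa_0$, we may pass to a subsequence on which $\kappa$ converges. Results 1 and 2 then bring $\Delta_{\rm II}$ below $\Delta_0$ at a finite $\tau$. Together with Result 4, this proves that in the limit (3), eventually,

$$
\boxed{\;\frac{\kappa_0}{2p\,(10J_{\rm I})^{1/3}}\;\le\;J_c^{\rm II}\;\le\;C\,\frac{(\ln N)^{2/3}}{J_{\rm I}^{1/3}}\;}\tag{25}
$$

The lower bound is independent of $\Delta_0$ and includes the thermodynamic limit. The upper bound, in which $C$ depends on $p$ and $\Delta_0$, requires $\ln N\le\min(J,J_{\rm I}^{1/3})$. In particular, for $N=J_{\rm I}^{\alpha}$ with any fixed $\alpha>2/3$,

$$
J_c^{\rm II}=J_{\rm I}^{-1/3+o(1)} .\tag{26}
$$

For $2/3<\alpha<1$, Results 4 and 5 give the same law when the threshold is defined through the steady-state order parameter, the quantity measured in Ref. [7].

In the RG scheme of Ref. [7], the ring is cut only where $|\omega_j|>J_{\rm I}$. The mean of $N_c/N$ is then at most $1/N+2e^{-J_{\rm I}^2/2}$, and the predicted onset is at most of order $N^{-1/2}+e^{-J_{\rm I}^2/4}$. This lies far below the lower bound in Eq. (25) throughout the regime (3).

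For example, take $N=J_{\rm I}^{0.9}$ and $J_{\rm II}=J_{\rm I}^{-0.4}$. This coupling exceeds the predicted onset by a diverging factor, yet the steady-state order parameter vanishes by Result 5.

Replacing the cluster size by the locking length $J_{\rm I}^2$ of Ref. [2] would give $1/J_{\rm I}$, which is still too small. The formula $\sqrt{N_c/N}$ gives the right exponent when $N/N_c$ is replaced by the coherence length $\ell$.

Well above the boundary, Results 1 and 3 give a law with no adjustable constant. Taking the limit (3) at fixed $\tau>0$, and then $\kappa\to\infty$,

$$
1-\Delta_{\rm I,II}\simeq\frac{1}{32\sqrt5\;(pJ_{\rm II})^{3/2}J_{\rm I}^{1/2}} .\tag{27}
$$

## V. SUMMARY

We have analyzed the interdependent 1D and WS networks at strong ring coupling, starting from the full equations on the quenched graph. The order parameters converge to the scaling function defined by Eq. (9). This function decays to zero for $\kappa\le\kappa_0$ and obeys Eq. (18) at large $\kappa$. The coupling that sustains synchrony falls as $J_{\rm I}^{-1/3}$, up to a logarithm of the size. A stiff ring thus helps the WS network, as Um, Minnhagen, and Kim argued, but far less than their cluster counting implies.

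Three questions remain open. First, we require $J\ge(\ln J_{\rm I})^4$, so fixed $J$ and the reentrant region at couplings of order one are not covered. Second, we do not know whether the logarithm in Eq. (25) can be removed. Third, we have not determined the steady state when $N$ and $t$ are both infinite at fixed $J_{\rm I}$, where the ring undergoes phase slips. In the thermodynamic limit we have proved that synchrony is lost below the lower bound in Eq. (25), but we have not excluded its return at much later times.
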